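# A short proof that Tollmien–Schlichting waves cross both branches of the neutral curve

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Wu and Zhang proved that a boundary layer with a non-analytic profile has neutral Tollmien–Schlichting waves at wave numbers of order $\nu^{1/8}$ and $\nu^{1/12}$, with unstable waves in between. We give a short, self-contained proof. It rests on one estimate for a second-order operator, proved by rescaling, and on one integration of the Orr–Sommerfeld equation. It uses no Rayleigh–Airy iteration, Langer transformation, Green function estimates or numerical information.

## 1. Introduction

Let $u$ be a real function on $[0,\infty)$ such that, for some $\eta_0>0$,

$$u(0)=0,\quad \lambda:=u'(0)>0,\quad u>0\text{ on }(0,\infty),\quad |\partial_Y^k(u-1)|\le Ce^{-\eta_0Y}\ \ (0\le k\le4).\tag{H}$$

For $\alpha,\nu>0$, call $c\in\mathbb C$ an *eigenvalue* if the Orr–Sommerfeld problem

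$$\frac{\sqrt\nu}{i\alpha}(\partial_Y^2-\alpha^2)^2\phi-(u-c)(\partial_Y^2-\alpha^2)\phi+u''\phi=0,\qquad \phi(0)=\phi'(0)=\phi(\infty)=0\tag{1}$$

has a nonzero solution $\phi\in W^{4,\infty}$. In that case

$$v=e^{i\alpha(x-ct)/\sqrt\nu}\,(\phi',-i\alpha\phi)(y/\sqrt\nu)$$

is a $W^{2,\infty}$ no-slip solution of the Navier–Stokes equations linearized at $(u(y/\sqrt\nu),0)$, because (1) is the curl of that system.

**Theorem 1.** *Assume (H). There are $0<A_0<A_1$, depending only on $\lambda$, with the following property. Let $0<A<A_0$ and $B>0$. For all small $\nu$ there is a continuous branch of eigenvalues $c(\alpha)$, $A\nu^{1/8}\le\alpha\le B\nu^{1/12}$, with*

$$\operatorname{Im}c(A_0\nu^{1/8})<0<\operatorname{Im}c(A_1\nu^{1/8}).$$

*As $\nu\to0$ and $\alpha\nu^{-1/8}\to\infty$ within this range,*

$$\alpha\operatorname{Im}c(\alpha)=\frac{\lambda^{3/2}}{\sqrt2}\,\nu^{1/4}+\frac{\pi u''(0)}{\lambda^4}\,\alpha^3+o(\nu^{1/4}).\tag{2}$$

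**Corollary 2** ([CWZ, Theorem 1.1]). *Assume also $u''(0)<0$. There are $A\le1\le B$ such that, for small $\nu$, an eigenvalue $c(\alpha)$ exists for every $\alpha\in(A\nu^{1/8},B\nu^{1/12})$, and:*

- *for some $A<A_0<A_c<A_1$, $\operatorname{Im}c$ is negative, zero and positive at $A_0\nu^{1/8}$, $A_c\nu^{1/8}$ and $A_1\nu^{1/8}$ respectively;*
- *for some $B_0<B_c<B_1<B$, $\operatorname{Im}c$ is positive, zero and negative at $B_0\nu^{1/12}$, $B_c\nu^{1/12}$ and $B_1\nu^{1/12}$ respectively;*
- *$\alpha\operatorname{Im}c\asymp\nu^{1/4}$ when $\nu^{1/8}\ll\alpha\ll\nu^{1/12}$.*

*Proof.* The main terms of (2) cancel at $\alpha=B_*\nu^{1/12}$, where $B_*^6=\lambda^{11}/(2\pi^2u''(0)^2)$. Take $0<B_0<B_*<B_1$, $B>\max(1,B_1)$ and $A<\min(1,A_0)$. Apply Theorem 1 and the intermediate value theorem. ∎

**The condition $u>0$.** This condition is omitted from the displayed hypotheses of [CWZ], but their proof uses it. Their Langer variable is built from $\int_{Y_c}^Y(u-\operatorname{Re}c)^{1/2}$, and their Rayleigh and Airy lemmas are quoted from [MWWZ], which assumes $0<u<1$. Section 7, which is not needed for Theorem 1, extends the theorem to profiles that change sign. It shows that the Tollmien–Schlichting eigenvalue can then have no neutral point at $\alpha\asymp\nu^{1/12}$, so the condition cannot simply be dropped.

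### Previous results

The neutral curve, formula (2) and the matching of a slow mode with a fast mode come from the formal theory of Heisenberg, Tollmien, Schlichting and Lin [L, DR]. A short formal account is in [BDG].

Grenier, Guo and Nguyen [GGN] constructed the unstable waves for analytic profiles by the Rayleigh–Airy iteration. Bian and Grenier [BG] treated both neutral branches for concave analytic profiles. Masmoudi, Wang, Wu and Zhang [MWWZ] constructed unstable waves without analyticity, using a modified Langer transformation.

To our knowledge, [CWZ] contains the only earlier proof of Corollary 2. It combines these tools with an artificial shift of $c$ in the Rayleigh equation and with Green function estimates for three classes of sources. On the lower branch it reads the sign of a function related to the Tietjens function from a figure in [L]. Li, Wang and Zhang [LWZ] have since refined this iteration for plane Poiseuille flow. There they also obtain uniqueness and transversality of the neutral points, which we do not address.

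### What is new

The contribution is the proof, which differs from the earlier ones in three ways.

1. We invert only the second-order viscous operator acting on the vorticity, and we do so on the whole line. There it has no spectrum in the relevant region, so stable, neutral and unstable $c$ are treated alike, holomorphically in $c$.
2. One integration turns the Orr–Sommerfeld equation into a first-order equation with a uniformly small error. This and the Fredholm alternative replace the iteration. A single solution operator then gives both modes.
3. The lower branch is crossed by a soft continuation argument, with no numerics.

The proof also allows arbitrarily small $A$ and arbitrarily large $B$.

Several ingredients are borrowed. Proving estimates by rescaling and a Liouville theorem is a standard device [S]. Resolvent bounds for complex Schrödinger operators are applied to (1) in [AH]. Explicit approximate modes are combined with Rouché's theorem in [LYZ]. The function $G$ in Lemma 5 is the classical critical-layer (Scorer) function, which also appears in [CWZ].

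## 2. Notation

The substitution $(Y,\alpha,\nu)\mapsto(\lambda Y,\alpha/\lambda,\lambda^2\nu)$ preserves (1) and (2), so **we assume $\lambda=1$**. Put

$$\delta=(\sqrt\nu/\alpha)^{1/3},\quad \kappa=\frac\alpha\delta=(\alpha\nu^{-1/8})^{4/3},\quad s=c+i\alpha^2\delta^3,\quad z=\frac s\delta,\quad \Lambda=\log\frac1\alpha .$$

The differential equation in (1) becomes $\mathrm{OS}\,\phi=0$, where

$$\mathrm{OS}\,\phi=L(\phi''-\alpha^2\phi)-u''\phi,\qquad L=i\delta^3\partial_Y^2+u-s .$$

Fix $A,B,M>0$; the constant $M$ is chosen in Section 6. We always assume

$$A\nu^{1/8}\le\alpha\le B\nu^{1/12},\qquad |z-\kappa|\le M,$$

and that $\nu$ is small. Implied constants depend only on $u,A,B,M$. The symbol $o(1)$ denotes a quantity that tends to zero with $\nu$, uniformly in $(\alpha,z)$. In this range

$$\alpha^{5/3}\lesssim\delta\lesssim\alpha,\qquad |s-\alpha|\lesssim\delta,\qquad \kappa\alpha\Lambda^k=\alpha^2\Lambda^k/\delta=o(1)\ \text{ for every }k.\tag{3}$$

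Extend $u$ to a $C^2$ function on $\mathbb R$ that is negative for $Y<0$ and equals $-1$ near $-\infty$. Set

$$\rho=|u-s|+\delta\asymp|u-\alpha|+\delta .$$

Let $\eta=\eta_0/2$. Let $X$ be the space of functions on $\mathbb R$ with finite norm $\|f\|=\|e^{\eta Y}f\|_{L^\infty}$, and let $X^2=\{w:w,w',w''\in X\}$. Source terms given on $[0,\infty)$ are extended by zero.

## 3. The inhomogeneous equation

**Lemma 3.** *The operator $L:X^2\to X$ is invertible, and*

$$\|\rho w\|+\delta^2\|w'\|\lesssim\|Lw\|.\tag{4}$$

*Proof.* We first prove $\|\rho w\|\lesssim\|Lw\|$, allowing $s$ to be replaced by $s+it$, $t\ge0$, in both $L$ and $\rho$. If this fails, there are sequences with

$$\delta_n\to0,\quad \operatorname{Re}s_n\to0,\quad \operatorname{Im}s_n\ge-M\delta_n,\quad \|\rho_nw_n\|=1,\quad \|L_nw_n\|\to0 .$$

Choose $Y_n$ at which $e^{\eta Y}\rho_n|w_n|\ge\frac12$. Put $r_n=\rho_n(Y_n)$, $\theta_n=\delta_n/r_n\le1$, $\ell_n=\delta_n\theta_n^{1/2}$, and

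$$W_n(x)=e^{\eta Y_n}r_n\,w_n(Y_n+\ell_nx),\qquad V_n(x)=\frac{u(Y_n+\ell_nx)-s_n}{r_n}.$$

Then $iW_n''+V_nW_n\to0$ in $L^\infty_{\rm loc}$, and

$$|W_n(0)|\ge\tfrac12,\qquad (|V_n|+\theta_n)|W_n|\le e^{-\eta\ell_nx}.$$

Also $|V_n(0)|+\theta_n=1$ and $V_n'=\theta_n^{3/2}u'(Y_n+\ell_nx)$. Along a subsequence, therefore, $\theta_n\to\theta$ and $V_n\to v_0+v_1x$ locally uniformly, with $v_1$ real. There are two cases.

- If $\theta=0$, then $v_1=0$, $|v_0|=1$ and $\operatorname{Im}v_0\le0$.
- If $\theta>0$, then $r_n\to0$, so $u(Y_n)\to0$. Since $u'\ne0$ where $u=0$, we get $v_1\neq0$.

In both cases $|v_0+v_1x|+\theta$ has a positive lower bound. So $W_n$ is locally bounded in $W^{2,\infty}$, and a subsequence converges to a bounded solution $W\not\equiv0$ of $iW''+(v_0+v_1x)W=0$ on $\mathbb R$. Its Fourier transform satisfies

$$(v_0-ik^2)\widehat W+iv_1\widehat W'=0 .$$

In the first case $v_0-ik^2$ never vanishes, so $\widehat W=0$. In the second case $\widehat W=Ce^{(k^3/3+iv_0k)/v_1}$, which is tempered only if $C=0$. Either way we have a contradiction.

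The equation now gives $\delta\|w\|+\delta^3\|w''\|\lesssim\|Lw\|$. Together with $\|w'\|\lesssim\delta^{-1}\|w\|+\delta\|w''\|$, this proves (4).

For large $t$, the inverse of $i\delta^3\partial_Y^2-it$ is convolution with an exponential kernel and has norm $O(1/t)$ on $X$. As $u-s$ is bounded, $L-it$ is then invertible. Our estimate is uniform in $t\ge0$, so the method of continuity shows that $L$ is invertible. ∎

For $h\in X$ put $\omega=L^{-1}h$ and

$$\psi(Y)=Th(Y):=\int_Y^\infty\frac{\sinh\alpha(Z-Y)}{\alpha}\,\omega(Z)\,dZ,\qquad Y\ge0 .$$

Then $\psi''-\alpha^2\psi=\omega$ and $\psi\in W^{4,\infty}$. The integral of $1/\rho$ over any unit interval is $O(\Lambda)$, so (4) gives

$$|\psi(Y)|+|\psi'(Y)|\lesssim\int_Y^\infty e^{\eta(Z-Y)/2}|\omega(Z)|\,dZ\lesssim\Lambda e^{-\eta Y}\|h\|.\tag{5}$$

Note that $\mathrm{OS}\,\psi=h-u''\psi$.

**Proposition 4.** *For each source $f\in X$ there is a unique bounded $\psi=Sf$ such that $\psi=Th$ with $h=f+u''\psi$. It solves $\mathrm{OS}\,\psi=f$ on $(0,\infty)$. With $F(Y)=\int_Y^\infty f$,*

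$$\|h\|\lesssim\|f\|,\qquad \sup|\psi'|\lesssim\Lambda\|f\|,\tag{6}$$

$$\psi(0)+s\psi'(0)=F(0)+O(\delta\|f\|),\tag{7}$$

$$\psi(Y)=u(Y)\int_Y^\infty\frac F{u^2}\,dZ+O(\alpha\Lambda\|f\|)\quad\text{uniformly in }Y>0.\tag{8}$$

*The operator $S:X\to C_b^1[0,\infty)$ is continuous in $(\alpha,z)$ and holomorphic in $z$.*

*Proof.* Suppose that $\psi$ is such a function. Since $(u-s)\psi''-u''\psi=((u-s)\psi'-u'\psi)'$, integrating $\mathrm{OS}\,\psi=f$ from $Y$ to $\infty$ gives

$$u'\psi-(u-s)\psi'=F+i\delta^3\omega'+\alpha^2\!\int_Y^\infty(u-s)\psi=F+O(\delta e^{-\eta Y}\|h\|).\tag{9}$$

The last step uses (3), (4) and (5). By (5) we may also move $s\psi'$ into the error:

$$-u^2(\psi/u)'=F+O(\alpha\Lambda e^{-\eta Y}\|h\|).\tag{10}$$

Since $u\asymp\min(Y,1)$, we have $u(Y)\int_Y^\infty e^{-\eta Z}u^{-2}\,dZ\lesssim1$. Integrating (10) from infinity therefore gives

$$\psi=u\int_Y^\infty Fu^{-2}\,dZ+O(\alpha\Lambda\|h\|),$$

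and hence

$$\|h\|\lesssim\|f\|+\sup|\psi|\lesssim\|f\|+\alpha\Lambda\|h\| .$$

The last term can be absorbed. This proves (6) and (8), and (7) is (9) at $Y=0$.

By (5) and Arzelà–Ascoli, $K\psi=T(u''\psi)$ is a compact operator on $C_b[0,\infty)$. The case $f=0$ of (6) shows that $I-K$ is injective. So $I-K$ is invertible and $S=(I-K)^{-1}T$. The operators $L^{-1}$, $T$, $K$ and $S=T(I+u''S)$ inherit their dependence on $(\alpha,z)$ from $L$ and from the kernel of $T$. ∎

The upper branch is governed by the single number

$$\mu=-(Sf_0)'(0),\qquad f_0=2uu' .$$

By (6), $|\mu|\lesssim\Lambda$.

**Lemma 5.** *If $\nu\to0$, $\kappa\to\infty$ and $z-\kappa\to0$, then $\operatorname{Im}\mu\to\pi u''(0)$.*

*Proof.* For $f=f_0$ we have $F=1-u^2$. By (8), $\|h-h_0\|\lesssim\alpha\Lambda$, where

$$h_0=2uu'+u''u\int_Y^\infty(u^{-2}-1)\,dZ .$$

This is a fixed real element of $X$, continuous on $[0,\infty)$, with $h_0(0)=u''(0)$. By (5),

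$$\mu=\int_0^\infty\cosh(\alpha Y)\,L^{-1}h\,dY=\int_0^\infty\omega_0\,dY+O(\alpha\Lambda^2),\qquad \omega_0=L^{-1}h_0 .$$

It remains to prove

$$\operatorname{Im}\int_0^\infty\omega_0\,dY\to\pi h_0(0).\tag{11}$$

We test against an approximate solution of $Lg=1$. The function

$$G(x)=i\int_0^\infty e^{-ixt-t^3/3}\,dt,\qquad x\in\mathbb R,$$

satisfies $iG''+xG=1$. Integration by parts shows that $G,G',G''$ are $O((1+|x|)^{-1})$. Moreover $\operatorname{Im}G$ is the Fourier transform of $\frac12e^{-|t|^3/3}$, so it is $O((1+x^2)^{-1})$ and has integral $\pi$.

Put $g=\delta^{-1}G((u-\alpha)/\delta)$. Then $|g|+\delta|g'|\lesssim1/\rho$. Since $|u'^2-1|\lesssim u\lesssim\alpha+\rho$ for $Y\ge0$,

$$Lg-1=i(u'^2-1)G''+i\delta u''G'+(\alpha-s)g=O\big(\alpha+|z-\kappa|\,\delta/\rho\big).$$

By Green's formula, (4) and $\rho(0)\gtrsim\alpha$,

$$\int_0^\infty(\omega_0Lg-gh_0)\,dY=i\delta^3(g\omega_0'-g'\omega_0)(0)=O(1/\kappa).$$

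Using $\int_0^\infty\delta\rho^{-2}e^{-\eta Y}dY\lesssim1$, we obtain

$$\int_0^\infty\omega_0\,dY=\int_0^\infty gh_0\,dY+O(\alpha\Lambda+|z-\kappa|+1/\kappa).$$

Fix $Y_*>0$ with $u'\ge\frac12$ on $[0,Y_*]$. The region $Y>Y_*$ contributes $O(\delta)$ to $\int h_0\operatorname{Im}g$. On $[0,Y_*]$ substitute $x=(u-\alpha)/\delta$. The limits of integration tend to $\pm\infty$, the lower one being $-\kappa$. Dominated convergence gives (11). ∎

## 4. Three facts about the Airy function

For $k\in\mathbb Z$, define the entire functions (see [DR, Appendix])

$$\mathrm{Ai}_k(\xi)=\frac1{2\pi i}\int_{1-i\infty}^{1+i\infty}\tau^{-k}e^{\tau^3/3-\xi\tau}\,d\tau .$$

Then $\mathrm{Ai}_0=\mathrm{Ai}$ and $\mathrm{Ai}_k'=-\mathrm{Ai}_{k-1}$. We have

$$\mathrm{Ai}_k(\xi)=\frac{e^{-\frac23\xi^{3/2}}}{2\pi}\int_{\mathbb R}\frac{e^{-\xi^{1/2}r^2-ir^3/3}}{(\xi^{1/2}+ir)^k}\,dr\sim\frac{\xi^{-k/2-1/4}}{2\sqrt\pi}\,e^{-\frac23\xi^{3/2}}\tag{12}$$

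as $\xi\to\infty$, uniformly in $|\arg\xi|\le\frac9{10}\pi$. For the equality, shift the contour when $\xi>0$ and continue analytically. For the asymptotics, rescale $r$ by $|\xi|^{-1/4}$ and use dominated convergence.

Put $a_k(t)=e^{-ik\pi/6}\mathrm{Ai}_k(e^{i\pi/6}t)$ and $a=a_0$. Then

$$a_k'=-a_{k-1},\qquad ia''+ta=0,\qquad a_2=ia'-ta_1 .$$

The two sides of the last identity have the same derivative and vanish at $+\infty$. Write $N=1+|a(-z)|$.

**Lemma 6.**

*(a) In any horizontal strip, $a_k(t)/a(t)\sim(e^{\pm i\pi/4}|t|^{1/2})^{-k}$ as $\operatorname{Re}t\to\pm\infty$, and $|e^ta(t)|\to\infty$ as $\operatorname{Re}t\to-\infty$.*

*(b) If $|\operatorname{Im}z|\le M$, then $|a_k(y-z)|\lesssim Ne^{-y}$ for $y\ge0$ and $k=0,1,2$.*

*(c) There are radii $R_n\to\infty$ such that $\max_{|t|=R_n}|a_1(t)/a'(t)|\to0$.*

*Proof.* (a) The first claim is (12) with $\arg\xi\to\pi/6$ or $-5\pi/6$. For $k=-1$ it gives $\operatorname{Re}(a'/a)\to-\infty$ at both ends of the strip, which implies the second claim.

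(b) For the same reason, $|e^ta(t)|$ decreases along horizontal lines outside a compact part of the strip. Hence $|e^{y-z}a(y-z)|\le|e^{-z}a(-z)|+C$. By (a), $|e^z|\lesssim N$. This proves the case $k=0$, and the others follow by integration.

(c) Equivalently, we bound $\mathrm{Ai}_1/\mathrm{Ai}'$ on circles. For $|\arg\xi|\le2\pi/3$ it tends to zero by (12). Otherwise write $\xi=-x$, with $|\arg x|\le\pi/3$, and put $\zeta=\frac23x^{3/2}$. Differentiate and integrate the connection formula

$$\mathrm{Ai}(-x)=e^{i\pi/3}\mathrm{Ai}(e^{i\pi/3}x)+e^{-i\pi/3}\mathrm{Ai}(e^{-i\pi/3}x)$$

[DLMF, §9.2], and apply (12). As $x\to\infty$ this gives

$$\mathrm{Ai}'(-x)=\frac{x^{1/4}}{\sqrt\pi}\Big(\sin(\zeta-\tfrac\pi4)+o(e^{|\operatorname{Im}\zeta|})\Big),\qquad \mathrm{Ai}_1(-x)=O(e^{|\operatorname{Im}\zeta|}).$$

On the arcs $|\zeta|=(n+\frac34)\pi$, $\operatorname{Re}\zeta\ge0$, the point $\zeta-\frac\pi4$ has distance at least $\pi/2$ from $\pi\mathbb Z$. So $|\sin(\zeta-\frac\pi4)|\gtrsim e^{|\operatorname{Im}\zeta|}$ there, and the ratio is $O(|x|^{-1/4})$. ∎

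## 5. The dispersion relation

**The slow mode.** Direct calculation gives $\mathrm{OS}[(u-s)e^{-\alpha Y}]=-\alpha f$, where

$$f=2u'(u-s)e^{-\alpha Y}-i\alpha^{-1}\delta^3\big[(u''-2\alpha u')e^{-\alpha Y}\big]'' .$$

By (H) and (3), $\|f-f_0\|\lesssim\alpha$ and $\int_0^\infty f=m+O(\delta)$, where

$$m=\int_0^\infty2u'(u-\alpha)e^{-\alpha Y}dY=1+O(\alpha)\quad\text{is real}.$$

The function $\phi_{\rm sl}=(u-s)e^{-\alpha Y}+\alpha Sf$ solves $\mathrm{OS}\,\phi_{\rm sl}=0$. By (3), (6) and (7),

$$\phi_{\rm sl}'(0)=1+\alpha s+\alpha(Sf)'(0)=1-\alpha\mu+O(\delta),$$

$$\phi_{\rm sl}(0)+s\phi_{\rm sl}'(0)=\alpha\big(s^2+Sf(0)+s(Sf)'(0)\big)=\alpha\big(m+O(\delta)\big).$$

Dividing, and using (3) again, we get

$$\frac{\phi_{\rm sl}(0)}{\phi_{\rm sl}'(0)}=\delta(p-z),\qquad p=\kappa(m+\alpha\mu)+O(\alpha)=\kappa+o(1).\tag{13}$$

**The fast mode.** Let $y=Y/\delta$ and $\Phi(Y)=a_2(y-z)$. With $a$ and $a_2$ evaluated at $y-z$,

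$$\mathrm{OS}\,\Phi=\delta^{-2}(u-Y)a-\alpha^2\big(i\delta a+(u-s)a_2\big)-u''a_2 .$$

Since $|u-Y|\lesssim Y^2$, Lemma 6(b) gives $|\mathrm{OS}\,\Phi|\lesssim Ne^{-y/2}$. So this source has norm $O(N)$ in $X$ and integral $O(\delta N)$. By (6) and (7), $\psi=S(\mathrm{OS}\,\Phi)$ satisfies $\sup|\psi'|\lesssim\Lambda N$ and $|\psi(0)|\lesssim\alpha\Lambda N$. Thus $\phi_{\rm f}=\Phi-\psi$ solves $\mathrm{OS}\,\phi_{\rm f}=0$, and

$$\phi_{\rm f}(\delta y)=a_2(y-z)+O(\alpha\Lambda N)\ \ (0\le y\le1),\qquad -\delta\phi_{\rm f}'(0)=a_1(-z)+O(\alpha\Lambda N).\tag{14}$$

**Matching.** Define

$$E(\alpha,z)=\phi_{\rm f}(0)-\delta\phi_{\rm f}'(0)\,(p-z).$$

By Proposition 4, $E$ is continuous, and holomorphic in $z$. If $E=0$, then

$$\phi=\phi_{\rm f}-\frac{\phi_{\rm f}'(0)}{\phi_{\rm sl}'(0)}\,\phi_{\rm sl}\in W^{4,\infty}$$

solves (1).

This solution is nonzero. As $Y\to\infty$ we have $e^{\alpha Y}\phi_{\rm sl}\to1-s\ne0$ and $e^{\alpha Y}\phi_{\rm f}\to0$, so $\phi\equiv0$ would force $\phi_{\rm f}\equiv0$. The first estimate in (14) excludes this for bounded $z$. The second, with Lemma 6(a) and (3), excludes it for large $z$.

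Hence **every zero of $E$ gives an eigenvalue** $c=\delta z-i\alpha^2\delta^3$.

## 6. Proof of Theorem 1

We first fix three absolute constants. Let $Q=\kappa^{1/2}a_2(-z)/a_1(-z)$. By Lemma 6(a), $Q\to e^{i\pi/4}$ as $\kappa\to\infty$ with $|z-\kappa|\le1$. By the same lemma we can choose $\kappa_1\ge4$ so that

$$|Q-e^{i\pi/4}|\le\tfrac14,\qquad N\le2\kappa^{1/2}|a_1(-z)|\qquad(\kappa\ge\kappa_1,\ |z-\kappa|\le1).\tag{15}$$

By Lemma 6(c), choose $R>\kappa_1+1$ so that $|a'(-z)|>\kappa_1|a_1(-z)|$ on $|z|=R$. Take $M=2R$.

### Step 1. The range $\kappa\ge\kappa_1$

On the disc $|z-\kappa|\le1$, (14), (15) and (3) show that $\phi_{\rm f}'(0)\ne0$ and

$$q:=\frac{\phi_{\rm f}(0)}{-\delta\phi_{\rm f}'(0)}=\kappa^{-1/2}\big(Q+O(\kappa\alpha\Lambda)\big)=\kappa^{-1/2}(Q+o(1)).$$

The equation $E=0$ reads

$$z-\kappa=(p-\kappa)+q .$$

The right side is holomorphic in $z$ and has modulus at most $\frac58+o(1)$. By Rouché's theorem there is exactly one root $z(\alpha)$ in the disc. Being unique, it depends continuously on $\alpha$.

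Now take imaginary parts. We use (13), the fact that $m$ is real, and the identities $\nu^{-1/4}\alpha\delta=\kappa^{1/2}$ and $\kappa^{3/2}\alpha=\nu^{-1/4}\alpha^3$. The result is

$$\nu^{-1/4}\alpha\operatorname{Im}c=\kappa^{1/2}\operatorname{Im}z-\alpha^2\nu^{1/4}=\operatorname{Im}Q+\nu^{-1/4}\alpha^3\operatorname{Im}\mu+o(1).\tag{16}$$

At $\kappa=\kappa_1$ we have $\operatorname{Im}Q\ge2^{-1/2}-\frac14$, while the term containing $\mu$ is $O(\alpha\Lambda)$. So $\operatorname{Im}c(A_1\nu^{1/8})>0$ with $A_1=\kappa_1^{3/4}$.

If $\nu\to0$ and $\kappa\to\infty$, then $Q\to e^{i\pi/4}$ and $z(\alpha)-\kappa\to0$. Lemma 5 gives $\operatorname{Im}\mu\to\pi u''(0)$. Since $\nu^{-1/4}\alpha^3\le B^3$, formula (16) becomes (2).

### Step 2. The range $A^{4/3}\le\kappa\le\kappa_1$

On $|z|\le R$, (13) and (14) give $E=E_0+o(1)$, where

$$E_0(\kappa,z)=a_2(-z)+(\kappa-z)a_1(-z)=ia'(-z)+\kappa a_1(-z).$$

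The equation $E_0=0$ is the classical lower-branch relation. By the choice of $R$, $E_0$ has no zero on $|z|=R$ for $0\le\kappa\le\kappa_1$. For small $\nu$, neither does $E$.

By Rouché's theorem, the zeros of $E(\alpha,\cdot)$ in $|z|<R$, counted with multiplicity, form an unordered tuple of constant size that depends continuously on $\alpha$. A continuous unordered tuple of complex numbers on a real interval can be listed by continuous functions [K, Chapter II, Theorem 5.2]. One of these functions takes the value found in Step 1 at $\kappa=\kappa_1$. It extends $z(\alpha)$ continuously down to $\alpha=A\nu^{1/8}$.

It remains to see that this branch becomes stable. Suppose $a'(-z)=0$. Then $w(y)=a(y-z)$ satisfies $iw''+(y-z)w=0$ and $w'(0)=0$. Multiplying by $\bar w$, integrating and taking imaginary parts gives

$$\operatorname{Im}z\int_0^\infty|w|^2=-\int_0^\infty|w'|^2<0 .$$

So $E_0(0,\cdot)$ has no zero in the half-disc $\{|z|\le R,\ \operatorname{Im}z\ge0\}$. By compactness, the same is true of $E_0(\kappa_0,\cdot)$ for some absolute constant $\kappa_0\in(0,\kappa_1)$.

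Put $A_0=\kappa_0^{3/4}$. For small $\nu$, $E(A_0\nu^{1/8},\cdot)$ has no zero in that half-disc either. Therefore $\operatorname{Im}c<\delta\operatorname{Im}z<0$ at $\alpha=A_0\nu^{1/8}$. This proves Theorem 1. ∎

## 7. Supplement: profiles that change sign

**Proposition 7.** *In (H), replace $u>0$ by the assumption that the zeros $0=Y_0<\dots<Y_n$ of $u$ are simple. Then Theorem 1 holds with $u''(0)$ in (2) replaced by $\lambda^3\gamma$, where*

$$\gamma=\sum_{j=0}^n\frac{u''(Y_j)}{|u'(Y_j)|^3}.$$

*Proof.* Again take $\lambda=1$. Lemma 3, (5), (9) and (10) use only that the zeros are simple. By (3), Sections 5 and 6 tolerate an extra factor $\Lambda$ in (6) and (7). So it suffices to prove the a priori bound $\|h\|\lesssim\Lambda\|f\|$ in Proposition 4, and $\operatorname{Im}\mu\to\pi\gamma$ in Lemma 5.

Fix $b_j\in(Y_j,Y_{j+1})$ for $0\le j<n$, and put $b_{-1}=0$ and $b_n=Y_{n+1}=\infty$. On $(Y_j,Y_{j+1})$, integrate (10) from $b_j$:

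$$\psi=\beta u+\psi_0+O(\alpha\Lambda\|h\|),\qquad \beta=\beta_j:=\frac\psi u(b_j),\qquad \psi_0=u\int_Y^{b_j}\frac F{u^2}\,dZ .$$

Here $\beta_n=0$, $|\beta_j|\lesssim\Lambda\|h\|$ and $|\psi_0|\lesssim\|f\|$. With $h_0=f+u''\psi_0$, it follows that

$$\|h-h_0-\beta uu''\|\lesssim\alpha\Lambda\|h\|.\tag{17}$$

Let $\chi$ be smooth, zero near $0$, and equal to $1$ outside $[-1,1]$. Then $w=\beta u''\chi(u/\alpha)$, extended by zero, lies in $X^2$, and $\|Lw-\beta uu''\|\lesssim\alpha\max|\beta_j|$. Hence, by (5) and (17),

$$\|\psi''-L^{-1}h_0-\beta u''\|_{L^1(0,\infty)}\lesssim\alpha\Lambda^2\|h\| .$$

Integrate over $(b_{j-1},b_j)$, and use (10) to evaluate $\psi'$ at $b_0,\dots,b_n$. With $\beta_{-1}:=\psi'(0)$, we get for $0\le j\le n$

$$(\beta_j-\beta_{j-1})\,u'(Y_j)=\int_{b_{j-1}}^{b_j}L^{-1}h_0+\frac Fu(b_j)-\frac Fu(b_{j-1})+O(\alpha\Lambda^2\|h\|),\tag{18}$$

where the term $(F/u)(b_{-1})$ is omitted. Thus $|\beta_j|\lesssim\Lambda\|f\|+\alpha\Lambda^2\|h\|$, and (17) gives $\|h\|\lesssim\Lambda\|f\|$.

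Now take $f=f_0$, so that $F=1-u^2$. Then $h_0$ is fixed, real and continuous, with $h_0(Y_j)=u''(Y_j)/u'(Y_j)$. The proof of (11) applies on $(b_{j-1},b_j)$, with $\delta|u'(Y_j)|^{2/3}$ in place of $\delta$ in the definition of $g$. It gives

$$\operatorname{Im}\int_{b_{j-1}}^{b_j}L^{-1}h_0\to\frac{\pi h_0(Y_j)}{|u'(Y_j)|}.$$

Divide (18) by $u'(Y_j)$ and sum over $j$. Since $\beta_n-\beta_{-1}=\mu$, we obtain $\operatorname{Im}\mu\to\pi\gamma$. ∎

A profile that changes sign can have $u''(0)<0$ and $\gamma>0$, since $u''(Y_1)$ may be prescribed freely. Then, for each fixed $b>0$, $\operatorname{Im}c(b\nu^{1/12})>0$ for small $\nu$, locally uniformly in $b$.

No other eigenvalue lies nearby. The equation at $Y=\infty$ has two decaying and two growing exponentials, so $\phi_{\rm sl}$ and $\phi_{\rm f}$ span the decaying solutions. By Step 1, $c(\alpha)$ is then the only eigenvalue with $|z-\kappa|\le1$, which is where [CWZ, Section 5] places the upper-branch wave. Thus $u''(0)<0$ alone does not produce an upper neutral point of this wave when $u$ is allowed to change sign.

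## References

[AH] Y. Almog, B. Helffer, *On the stability of laminar flows between plates*, Arch. Ration. Mech. Anal. 241 (2021).

[BDG] D. Bian, S. Dai, E. Grenier, *The dispersion relation of Tollmien–Schlichting waves*, arXiv:2511.13438.

[BG] D. Bian, E. Grenier, *Asymptotic behaviour of solutions of linearized Navier Stokes equations in the long waves regime*, arXiv:2312.16938.

[CWZ] Q. Chen, D. Wu, Z. Zhang, *Tollmien–Schlichting waves near neutral stable curve*, arXiv:2502.02258.

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 9.

[DR] P. G. Drazin, W. H. Reid, *Hydrodynamic Stability*, Cambridge University Press, 1981.

[GGN] E. Grenier, Y. Guo, T. Nguyen, *Spectral instability of characteristic boundary layer flows*, Duke Math. J. 165 (2016), 3085–3146.

[K] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[L] C. C. Lin, *The Theory of Hydrodynamic Stability*, Cambridge University Press, 1955.

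[LWZ] H. Li, Y. Wang, Z. Zhang, *Neutral curves and traveling waves in plane Poiseuille flow*, arXiv:2607.21265.

[LYZ] C.-J. Liu, T. Yang, Z. Zhang, *Analysis on Tollmien–Schlichting wave in the Prandtl–Hartmann regime*, arXiv:2110.04979.

[MWWZ] N. Masmoudi, Y. Wang, D. Wu, Z. Zhang, *Tollmien–Schlichting waves in the subsonic regime*, arXiv:2305.03229.

[S] L. Simon, *Schauder estimates by scaling*, Calc. Var. Partial Differential Equations 5 (1997), 391–407.
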